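\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}_H}
\DeclareMathOperator{\im}{im}

\title{\bf Christoffel Forms and the Levi-Civita Theorem\\ on Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Levi-Civita theorem of Aschieri and Weber for a Hopf algebra $H$ is given a
short proof. The theorem says that a metric has a unique Levi-Civita connection
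when a certain $H$-valued matrix is invertible, that invertibility is conformally
invariant, and that for $\sigma$-central metrics it follows from a condition on
the braiding alone. For the last and hardest part a connection is encoded in a
form on three-tensors. Metric compatibility prescribes this form on one
submodule, vanishing torsion on another, and the condition says that the two are
complementary. The braiding need not be diagonalisable, and the condition turns
out to be necessary. On $SL_q(2)$ it follows in a few lines from the cubic
relation satisfied by the braiding.
\end{abstract}

\tableofcontents

\section{Introduction}

A bicovariant differential calculus on a quantum group comes with a canonical
braiding $\sigma$, and hence with symmetric tensors, two-forms and torsion
\cite{Wor}. Whether a metric then determines a Levi-Civita connection depends on
the metrics one admits and on how a connection is made to act on two-tensors.
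Central metrics and bimodule connections are treated in \cite{BeggsMajid}.
Invariant metrics and covariant connections were studied in \cite{HS} for the
quantum groups of the classical series, and in \cite{BM} for more general Hopf
algebras. Koszul formulas are known for centred bimodules \cite{BGL} and under a
triangular symmetry \cite{Weber,Asch}, where the braiding is involutive.

Aschieri and Weber \cite{AW} extend arbitrary connections to two-tensors, and so
define Levi-Civita connections for arbitrary metrics. Assuming $\sigma$
diagonalisable, they attach to a metric $g$ a linear map $\Phi_g$, modelled on
one in \cite{BM}. Their main result \cite[Thms.~5.7, 5.10, 5.12, 5.13]{AW} has
three parts. If $\Phi_g$ is invertible, then $g$ has a unique Levi-Civita
connection. In that case so does $fg$, for every invertible $f\in H$. Finally, if
$g$ is $\sigma$-central, for instance central and bicoinvariant, then $\Phi_g$ is
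invertible as soon as a partial symmetriser $\pi_\vee^{23}$ on three-tensors is.
To our knowledge theirs is the only proof available.
\medskip

In this paper we prove all three parts, taking only definitions from \cite{AW}.
The first two are statements about an affine equation. For these we keep the
argument of \cite{AW}, which goes back to \cite{BGM,BM}, and free it from
rational morphisms, dual connections and structure constants. The difficulty
lies in the third part. In \cite{AW} it is obtained by restricting a metric on
two-tensors to an eigenspace of $\sigma$, and then verifying a factorisation of
$\Phi_g$ through $\pi^{23}_\vee$ by braid computations.

We use instead the form $B=(g\otimes g)\sigma_{23}$ on four-tensors to turn a
difference of connections $\phi$ into a form $C_\phi$ on three-tensors. With this
choice $\Phi_g(\phi)$ is, by its very definition, the restriction of $C_\phi$ to
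the tensors symmetric in the first two factors. One identity,
$B\sigma_{12}=B\sigma_{34}$, shows that $\phi$ preserves torsion exactly when
$C_\phi$ vanishes on the tensors antisymmetric in the last two. What remains is
to prescribe a linear form on two complementary submodules. No projector is
constructed and no factorisation has to be checked. As byproducts,
diagonalisability is dropped and the condition on the braiding is seen to be
necessary. For $SU_q(2)$ this condition was verified in \cite{Muk} by a long
computation, for all but finitely many $q$. We obtain it without exceptions from
the braid relation.

The model for our argument is the classical computation of the Christoffel
symbols of the first kind. Mesland and Rennie \cite{MR} likewise reduce a
Levi-Civita problem to the relative position of two submodules of three-tensors;
they work with Hermitian inner products and a different notion of compatibility.
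The identity for $B$ is equivalent to the self-adjointness of $\sigma$ that
appears, with a longer derivation, in the proof of \cite[Thm.~5.10]{AW}.
\medskip

Section~\ref{Sec2} collects standard facts on bicovariant bimodules and
formulates the condition on the braiding. Section~\ref{Sec3} treats torsion and
the sum of connections. In Section~\ref{Sec4} we prove the theorem, first for
arbitrary and then for $\sigma$-central metrics, and close with examples.

\section{Bicovariant Bimodules and Differential Calculi}\label{Sec2}

Let $H$ be a Hopf algebra with bijective antipode over a field $\Bbbk$. An
unadorned $\otimes$ is taken over $H$, and $\Hom$ stands for right $H$-linear
maps.

\subsection{Braiding and Duality}\label{Sec2.1}

We use three standard facts.
\begin{enumerate}
\item[i.)] In a bicovariant bimodule, a $\Bbbk$-basis of the left coinvariant
elements, or of the right coinvariant ones, is a basis for both the left and the
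right module structure \cite[\S2]{Wor}.

\item[ii.)] Bicovariant bimodules form a braided monoidal category with unit $H$
\cite{Wor,Sch}. The braiding $\sigma_{M,N}\colon M\otimes N\to N\otimes M$ is the
bimodule map sending $m\otimes n$ to $n\otimes m$ whenever $m$ is left
coinvariant and $n$ is right coinvariant.

\item[iii.)] Bicovariant bimodules of finite rank have duals, since they
correspond to finite-dimensional Yetter--Drinfeld modules \cite{Sch},
\cite[Ch.~4]{HSchn}. Thus for $N$ of finite rank, $N^*=\Hom(N,H)$ and
$E=\Hom(N,N')\cong N'\otimes N^*$ are bicovariant bimodules. The actions are
$(a\phi b)(n)=a\phi(bn)$, and the coactions are the unique ones that make
$\ev\colon E\otimes N\to N'$ a morphism. Moreover
$N^*\otimes N^*\cong(N\otimes N)^*$ through the pairing
$\langle\alpha\otimes\beta,x\otimes y\rangle=\alpha(\beta(x)y)$.
\end{enumerate}
Naturality of the braiding with respect to $\ev$, together with the hexagon
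equations, gives for $\phi\in E$, $n\in N$ and $m\in M$
\begin{align}
\sigma_{N',M}(\phi(n)\otimes m)
&=(\id\otimes\ev)(\sigma_{E,M}\otimes\id)
\big(\phi\otimes\sigma_{N,M}(n\otimes m)\big)~,\label{nat1}\\
\sigma_{M,N'}(m\otimes\phi(n))
&=(\ev\otimes\id)(\id\otimes\sigma_{M,N})
\big(\sigma_{M,E}(m\otimes\phi)\otimes n\big)~.\label{nat2}
\end{align}

\subsection{Symmetric and Antisymmetric Tensors}\label{Sec2.2}

Fix a bicovariant first order calculus $(\Omega,\dd)$ of finite nonzero rank,
with its Woronowicz exterior algebra $\Omega^\bullet$. Write
$\sigma=\sigma_{\Omega,\Omega}$ and use leg notation on tensor powers, so that
$\sigma_{\Omega^{\otimes2},\Omega}=\sigma_{12}\sigma_{23}$ and
$\sigma_{\Omega,\Omega^{\otimes2}}=\sigma_{23}\sigma_{12}$. The symmetric and the
antisymmetric two-tensors are
\[
S=\ker(1-\sigma)~,\qquad\Lambda=\im(1-\sigma)~.
\]
The product $\wedge\colon\Omega^{\otimes2}\to\Omega^2$ is surjective with kernel
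$S$. The condition on the braiding that we need is
\begin{equation}\label{split}
\Omega^{\otimes3}=(S\otimes\Omega)\oplus(\Omega\otimes\Lambda)~.
\end{equation}
If $\sigma$ is diagonalisable, let $\pi_\vee$ be the projection onto $S$ along
$\Lambda$. Then $\pi_\vee^{23}=\id\otimes\pi_\vee$ maps $\Omega^{\otimes3}$ onto
$\Omega\otimes S$ with kernel $\Omega\otimes\Lambda$. So \eqref{split} says
precisely that $\pi_\vee^{23}\colon S\otimes\Omega\to\Omega\otimes S$ is
invertible, which is the hypothesis of \cite{AW}.\footnote{This is how it is
stated in \cite[Thm.~5.10]{AW}. In the consequence \cite[Thm.~5.13]{AW},
$\pi_\vee$ is printed in place of $\pi_\vee^{23}$. Read literally, that means
$\Lambda=0$, a special case of \eqref{split}.} We do not assume $\sigma$
diagonalisable.

\begin{lemma}\label{dim}
Condition \eqref{split} holds if $(S\otimes\Omega)\cap(\Omega\otimes\Lambda)=0$.
It also holds if no nonzero element of $\Hom(\Omega^{\otimes3},H)$ vanishes on
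both submodules.
\end{lemma}
\begin{proof}
Let $W\subseteq\Omega$ be the space of right coinvariants. Then $\Omega^{\otimes
k}=W^{\otimes_\Bbbk k}\otimes_\Bbbk H$, and $\sigma$ is the right linear
extension of an operator $\sigma_0$ on $W\otimes_\Bbbk W$. The two submodules are
therefore $U\otimes_\Bbbk H$ and $V\otimes_\Bbbk H$, where
$U=\ker(1-\sigma_0)\otimes_\Bbbk W$ and $V=W\otimes_\Bbbk\im(1-\sigma_0)$. Since
$\dim U+\dim V=(\dim W)^3$, the spaces $U$ and $V$ are complementary as soon as
they meet trivially, or no nonzero linear form vanishes on both.
\end{proof}

\section{Torsion and Sum of Connections}\label{Sec3}

A \emph{connection} on a right module $M$ is a $\Bbbk$-linear map
$\nabla\colon M\to M\otimes\Omega$ with
$\nabla(ma)=\nabla(m)a+m\otimes\dd a$. On a free module a connection can be
prescribed arbitrarily on a basis, and the connections form an affine space over
$\Hom(M,M\otimes\Omega)$. For a bicovariant bimodule $M$, let $\dd^M$ be the
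connection vanishing on the right coinvariants.

The \emph{torsion} of a connection on $\Omega$ is the right linear map
$\wedge\circ\nabla+\dd\colon\Omega\to\Omega^2$. Torsion-free connections exist:
for each element $\eta$ of a basis, let $\nabla\eta$ be any preimage of
$-\dd\eta$ under $\wedge$. If $\nabla$ is torsion-free, then $\nabla+\phi$ is
torsion-free if and only if $\phi$ takes values in $S$.

The following is the first of the two equivalent definitions in
\cite[\S4.4]{AW}.

\begin{definition}[Sum of Connections]
Let $M,N$ be bicovariant bimodules of finite rank. For
$\phi\in\Hom(M,M\otimes\Omega)$ and $\phi'\in E=\Hom(N,N\otimes\Omega)$ put
\[
\phi\oplus\phi'=(\id\otimes\sigma_{\Omega,N})(\phi\otimes\id)
+\id\otimes_\sigma\phi'~,
\]
where $(\id\otimes_\sigma\phi')(m\otimes n)
=(\id\otimes\ev)\big(\sigma_{E,M}(\phi'\otimes m)\otimes n\big)$.
The sum of the connections $\dd^M+\phi$ and $\dd^N+\phi'$ is
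$\dd^{M\otimes N}+\phi\oplus\phi'$.
\end{definition}

The sum is a connection on $M\otimes N$ because $\phi\oplus\phi'$ is right
linear. For a connection $\nabla$ on $\Omega$ we write $\nabla^{(2)}$ for its sum
with itself. For $\phi\in\Hom(\Omega,\Omega^{\otimes2})$ we write $\phi_1$ for
$\phi$ applied to the first factor of a tensor. Equation \eqref{nat1} reads
$\sigma_{12}\sigma_{23}\phi_1=(\id\otimes_\sigma\phi)\sigma$, whence
\begin{equation}\label{sum}
(\nabla+\phi)^{(2)}-\nabla^{(2)}=\phi\oplus\phi
=\sigma_{23}\phi_1+\sigma_{12}\sigma_{23}\phi_1\sigma^{-1}~.
\end{equation}

\section{Metrics and Levi-Civita Connections}\label{Sec4}

\subsection{Arbitrary Metrics}\label{Sec4.1}

We regard a tensor $g\in\Omega^*\otimes\Omega^*$ as a right linear map
$g\colon\Omega^{\otimes2}\to H$, and write $g_{12}=g\otimes\id$.

\begin{definition}[Metrics and Levi-Civita Connections]\label{defLC}
A metric is a right linear map $g\colon\Omega^{\otimes2}\to H$ such that
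$g\sigma=g$ and
\[
g^\sharp\colon\Omega\to\Omega^*~,\qquad g^\sharp(x)(y)=g(x\otimes y)~,
\]
is bijective. A connection $\nabla$ on $\Omega$ is compatible with $g$ if
$g_{12}\nabla^{(2)}=\dd\circ g$ on $S$. It is a Levi-Civita connection if it is
also torsion-free.
\end{definition}

\begin{remark}
This agrees with \cite[Def.~5.3]{AW}, which is phrased differently in two places.
\begin{enumerate}
\item[i.)] There $\pi_\vee\otimes\id$ is applied before $g_{12}$. This has no
effect, since $g$ vanishes on $\Lambda$.
\item[ii.)] There symmetry is written $\sigma_{\Omega^*,\Omega^*}(g)=g$. This is
the same as $g\sigma=g$, because $\sigma_{\Omega^*,\Omega^*}$ is the transpose of
$\sigma$. To see this, take, as in \cite{AW}, left coinvariant
$\alpha\in\Omega^*$, $\omega\in\Omega$ and right coinvariant $\beta\in\Omega^*$,
$\eta\in\Omega$. Then $\alpha(\omega)$ and $\beta(\eta)$ are scalars, so
$\langle\beta\otimes\alpha,\omega\otimes\eta\rangle
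=\langle\alpha\otimes\beta,\eta\otimes\omega\rangle$. The $\alpha\otimes\beta$
generate $\Omega^*\otimes\Omega^*$ as a left module, and the $\omega\otimes\eta$
generate $\Omega^{\otimes2}$ as a right module.
\end{enumerate}
\end{remark}

For a metric $g$ define $\Phi_g\colon\Hom(\Omega,S)\to\Hom(S,\Omega)$ by
\begin{equation}\label{Phi}
\Phi_g(\phi):=g_{12}(\phi\oplus\phi)|_S=2\,g_{12}\sigma_{23}\phi_1|_S~.
\end{equation}
The second equality follows from \eqref{sum}, since $g\sigma=g$ and $\sigma$ is
the identity on $S$. It shows that $\Phi_g$ is right linear, so that in bases
$\Phi_g$ is a matrix over $H$.

\begin{theorem}\label{thmA}
Let $g$ be a metric and $\nabla$ any torsion-free connection, and put
$\psi=(\dd\circ g-g_{12}\nabla^{(2)})|_S$.
\begin{enumerate}
\item[i.)] The Levi-Civita connections of $g$ are the $\nabla+\phi$ with
$\phi\in\Hom(\Omega,S)$ and $\Phi_g(\phi)=\psi$. There is at least one if
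$\Phi_g$ is surjective, and at most one if it is injective. If $\Phi_g$ is
bijective, the only one is
\[
\nabla^g=\nabla+\Phi_g^{-1}(\psi)~.
\]
\item[ii.)] For invertible $f\in H$ the map $fg$ is a metric, and
$\Phi_{fg}=f\,\Phi_g$. If $\Phi_g$ is bijective, the unique Levi-Civita
connection of $fg$ is
\[
\nabla^{fg}=\nabla^g+\Phi_g^{-1}\big(f^{-1}\dd f\;g|_S\big)~.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
i.) The map $\psi$ lies in $\Hom(S,\Omega)$, because the two Leibniz terms
$g(s)\dd a$ in $\psi(sa)$ cancel. The torsion-free connections are the
$\nabla+\phi$ with $\phi\in\Hom(\Omega,S)$. By \eqref{sum} and \eqref{Phi}, such
a connection is compatible with $g$ if and only if $\Phi_g(\phi)=\psi$.

ii.) We have $fg\sigma=fg$, $(fg)^\sharp=f\,g^\sharp$ and
$(fg)_{12}=f\,g_{12}$, which gives the first claim. Now apply i.) to $fg$ with
$\nabla=\nabla^g$. The corresponding $\psi$ sends $s\in S$ to
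$\dd(fg(s))-f\,\dd(g(s))=\dd f\;g(s)$.
\end{proof}

\subsection{$\sigma$-Central Metrics and the Christoffel Form}\label{Sec4.2}

\begin{definition}[{\cite[Def.~5.8]{AW}}]
A metric $g\in E=(\Omega^{\otimes2})^*$ is $\sigma$-central if
$\sigma_{\Omega,E}(x\otimes g)=g\otimes x$ and
$\sigma_{E,\Omega}(g\otimes x)=x\otimes g$ for all $x\in\Omega$.
\end{definition}

A bicoinvariant metric that is central, meaning $ag=ga$ for all $a\in H$, is
$\sigma$-central. Indeed, the first equality holds for left coinvariant $x$ and
the second for right coinvariant $x$, and centrality extends them to all $x$.
The next lemma recovers the relations of Heckenberger's $\sigma$-metrics
\cite{Heck}.

\begin{lemma}\label{slide}
A $\sigma$-central metric $g$ is a bimodule map, so that $g_{23}=\id\otimes g$ is
defined. On $\Omega^{\otimes3}$ it satisfies
\begin{equation}\label{eqslide}
g_{12}\sigma_{23}\sigma_{12}=g_{23}~,\qquad
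g_{23}\sigma_{12}\sigma_{23}=g_{12}~.
\end{equation}
\end{lemma}
\begin{proof}
Take $\phi=g$, $N=\Omega^{\otimes2}$, $N'=H$ and $M=\Omega$ in \eqref{nat2}. This
gives $x\,g(t)=g_{12}\sigma_{23}\sigma_{12}(x\otimes t)$ for $x\in\Omega$ and
$t\in\Omega^{\otimes2}$. Hence $xa\,g(t)=x\,g(at)$, and $g$ is left linear
because $\Omega$ is free and nonzero. The first relation follows. The second is
\eqref{nat1} for the same data.
\end{proof}

\begin{theorem}\label{thmB}
Let $\mathrm{char}\,\Bbbk\neq2$, let $g$ be a $\sigma$-central metric and let
$f\in H$ be invertible. The following are equivalent:
\begin{enumerate}
\item[i.)] $fg$ has exactly one Levi-Civita connection;
\item[ii.)] $\Phi_{fg}$ is bijective;
\item[iii.)] $\Omega^{\otimes3}=(S\otimes\Omega)\oplus(\Omega\otimes\Lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thmA}, ii.) implies i.), and i.) implies that
$\Phi_{fg}=f\,\Phi_g$ is injective. So it suffices to show that $\Phi_g$ is
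bijective if iii.) holds, and that iii.) holds if $\Phi_g$ is injective.

On $\Omega^{\otimes4}$ we have $g\,g_{12}=g\otimes g=g\,g_{34}$. Put
$B=(g\otimes g)\sigma_{23}$. The first relation in \eqref{eqslide} on the first
three factors, and the second on the last three, give
\begin{equation}\label{key}
B\sigma_{12}=g\,g_{12}\sigma_{23}\sigma_{12}=g\,g_{23}
=g\,g_{34}\sigma_{23}\sigma_{34}=B\sigma_{34}~.
\end{equation}
In particular
$B(t\otimes t')=\langle(g^\sharp\otimes g^\sharp)(\sigma^{-1}t),t'\rangle$ for
$t,t'\in\Omega^{\otimes2}$, where $g^\sharp$ is a bimodule isomorphism. Thus $B$
identifies $\Omega^{\otimes2}$ with its dual, just as $g$ identifies $\Omega$
with its dual. By the adjunction $\Hom(M,N^*)=\Hom(M\otimes N,H)$, both maps
\begin{align*}
\Hom(\Omega,\Omega^{\otimes2})&\to\Hom(\Omega^{\otimes3},H)~,
&\phi&\mapsto C_\phi:=B\phi_1~,\\
\Hom(S,\Omega)&\to\Hom(S\otimes\Omega,H)~,
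&\chi&\mapsto\widehat\chi:=\tfrac12\,g(\chi\otimes\id)
\end{align*}
are bijective. We call $C_\phi$ the \emph{Christoffel form} of $\phi$. By
\eqref{key},
\[
C_\phi\circ(1-\sigma_{23})=B(1-\sigma_{34})\phi_1=B(1-\sigma_{12})\phi_1
=C_{(1-\sigma)\phi}~.
\]
So $\phi$ takes values in $S$ if and only if $C_\phi$ vanishes on
$\Omega\otimes\Lambda$. For such $\phi$, comparing
$C_\phi=g\,g_{12}\sigma_{23}\phi_1$ with \eqref{Phi} gives
\[
C_\phi|_{S\otimes\Omega}=\widehat{\Phi_g(\phi)}~.
\]
Under the two bijections, $\Phi_g$ is therefore the restriction map
\[
\{C\in\Hom(\Omega^{\otimes3},H)\;:\;C|_{\Omega\otimes\Lambda}=0\}
\longrightarrow\Hom(S\otimes\Omega,H)~.
\]
This map is bijective if iii.) holds. If it is injective, then iii.) holds by
Lemma~\ref{dim}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[i.)] The proof yields a Koszul formula. Let $Q$ be the projection onto the
first summand in \eqref{split}, and let $\nabla,\psi$ be as in
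Theorem~\ref{thmA}. Then $\nabla^g$ is determined by
$C_{\nabla^g-\nabla}=\frac12\,g(\psi\otimes\id)\,Q$.
\item[ii.)] The assumption on the characteristic is tacit in \cite{AW}, where the
proof divides by $2$, and it cannot be removed. In characteristic $2$ we have
$\Phi_g=0$. For $H=\Bbbk[x]$ with $x$ primitive, its classical calculus and
$g(\dd x\otimes\dd x)=1$, uniqueness then fails although $\Lambda=0$.
\end{enumerate}
\end{remark}

\subsection{Examples}\label{Sec4.3}

The examples rest on the following test, which is not needed for the theorems
above.

\begin{proposition}\label{cubic}
Suppose that $(\sigma-1)(\sigma^2-p\sigma+r)=0$, where $p,r\in\Bbbk$ and
$p(1-p+r)\neq0$. Then \eqref{split} holds.
\end{proposition}
\begin{proof}
Let $\theta\in(S\otimes\Omega)\cap(\Omega\otimes\Lambda)$, so that
$\sigma_{12}\theta=\theta$ and $\theta\in\im(1-\sigma_{23})$. The braid relation
gives
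\[
\sigma_{23}^{\pm1}\sigma_{12}^{\pm1}(1-\sigma_{23})
=(1-\sigma_{12})\,\sigma_{23}^{\pm1}\sigma_{12}^{\pm1}~,
\]
so $\sigma_{23}^{\pm1}\theta\in\im(1-\sigma_{12})$. By the cubic relation,
$p\theta=\sigma_{23}\theta+r\sigma_{23}^{-1}\theta$, and hence
$p\theta\in\im(1-\sigma_{12})$. Applying $\sigma_{12}^2-p\sigma_{12}+r$ gives
$p(1-p+r)\theta=0$. Thus $\theta=0$, and Lemma~\ref{dim} applies.
\end{proof}

\begin{example}[Involutive Braidings]
If $\sigma^2=1$ and $\mathrm{char}\,\Bbbk\neq2$, take $p=-1$ and $r=0$. Every
metric conformal to a $\sigma$-central one then has a unique Levi-Civita
connection. Here
$Q=\frac12(1+\sigma_{12})(1+\sigma_{23}-\sigma_{23}\sigma_{12})$, as one checks
on the two summands of \eqref{split}. This accounts for the three terms of the
classical Koszul formula.
\end{example}

\begin{example}[The $4D_\pm$ Calculi on $SL_q(2)$]
Let $\Bbbk=\mathbb{C}$ and $q\in(-1,1)\setminus\{0\}$. The braiding of either
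calculus satisfies $(\sigma-1)(\sigma+q^2)(\sigma+q^{-2})=0$
\cite[Prop.~3.2]{Muk}. Here $p=-(q^2+q^{-2})$, $r=1$ and $1-p+r=(q+q^{-1})^2$, so
Proposition~\ref{cubic} applies for every such $q$. By Theorem~\ref{thmB}, each
$\sigma$-central metric, and in particular each central bicoinvariant one, has a
unique Levi-Civita connection. So has every metric conformal to one of these.
\end{example}

\end{document}
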